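\documentclass[11pt,a4paper]{article}
\usepackage{fullpage}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\Ot}{\widetilde{O}}
\newcommand{\wt}{\mathrm{wt}}
\newcommand{\eps}{\varepsilon}

\title{The $2$-center problem in a planar graph in subquadratic time}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The \emph{$k$-center problem in a graph} asks for $k$ vertices such that the
largest distance from the chosen set to a vertex is as small as possible.
For planar graphs with $n$ vertices, truly subquadratic exact algorithms were
known only for $k=1$. We give a randomized exact algorithm for $k=2$ that runs
in $O(n^{11/6}\operatorname{polylog} n)$ time. The graph may be directed, with
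nonnegative real arc lengths and weighted vertices.
\end{abstract}

\section{Introduction}
Let $G$ be a directed planar graph with $n$ vertices and nonnegative arc
lengths, and let $d(u,v)$ be the distance from $u$ to $v$. We are given a set
$X$ of vertices called \emph{facilities}, and a set $Y$ of vertices called
\emph{clients}, each with a weight $\wt(y)>0$. A \emph{$k$-center} is a set
$S\subseteq X$ of at most $k$ facilities with the smallest \emph{radius}
\[
  \max_{y\in Y}\ \wt(y)\min_{s\in S} d(s,y).
\]
In the basic version, $G$ is undirected, every vertex is both a facility and a
client, and all weights are one. The task is then to cover the vertices by $k$
balls of the smallest common radius.

This is a classical problem of facility location. When $k$ is part of the
input, it is NP-hard even in planar graphs~\cite{KH}, where Marx and Pilipczuk
solved it in $n^{O(\sqrt k)}$ time~\cite{MaP}. The case $k=2$ has a literature
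of its own. Ben-Moshe et al.\ computed a weighted $2$-center in linear time in
a tree~\cite{tree} and in $O(n\log^2 n)$ time in a cactus~\cite{cactus}. For
$n$ points in the Euclidean plane, the problem takes $O(n\log n)$ time if the
centers can be placed anywhere~\cite{COWX}. If they must be input points,
Agarwal et al.\ solved it in $\Ot(n^{4/3})$ time~\cite{ASW}. Throughout the
paper, $\Ot(\cdot)$ hides factors polylogarithmic in $n$.

In planar graphs, even the $1$-center problem had no truly subquadratic
algorithm until Cabello computed all eccentricities in $\Ot(n^{11/6})$ expected
time~\cite{Cab}. He divides the graph into pieces and, for each source, builds
an additively weighted Voronoi diagram in each piece. Gawrychowski et al.\
reduced the time to $\Ot(n^{5/3})$~\cite{GKMSW}, and Zheng and Prigan recently
reached $\Ot(n^{3/2})$~\cite{ZP}.

These algorithms evaluate every candidate solution, and for $k=2$ there are
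quadratically many candidates. The best earlier bound that we know for the
$2$-center of a planar graph comes from the method for general graphs. One
computes all distances and performs a binary search on the radius, with one
Boolean matrix product per step as in~\cite{EG}. This takes $n^{\omega+o(1)}$
time, where $2\le\omega<2.373$ is the exponent of matrix multiplication. To our
knowledge, no subquadratic algorithm was known even for unweighted undirected
planar graphs. Sparsity alone is unlikely to give one: under the strong
exponential time hypothesis, the $k$-center problem requires $n^{k-o(1)}$ time
in sparse graphs~\cite{FKR}.

\subsection{Our results}
We show that a $2$-center of a planar graph can be computed in $\Ot(n^{11/6})$
time with high probability. As a consequence, a $k$-center can be computed in
$\Ot(n^{k-1/6})$ time for every fixed $k\ge2$.

Fix a radius, and call a client a \emph{witness} for a pair of facilities if
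neither facility covers it. We view the pairs as the cells of an $X\times X$
table. We show that the facilities can be ordered so that
\begin{itemize}
\item the facilities that fail to cover any one client form $\Ot(n^{2/3})$
  intervals, and
\item the cells having a witness can be covered by $\Ot(n^{11/6})$ horizontal
  and vertical segments, each consisting of cells with a common witness.
\end{itemize}
The second statement is the main step. It rests on a property of shortest
path trees in planar graphs: two trees see certain triples of witnesses in
opposite cyclic orders (Lemma~\ref{lem:reverse}). To find the segments, we give
an algorithm for batches of farthest-site queries with an arbitrary set of
sites (Lemma~\ref{lem:farthest}). The cells left uncovered are the solutions
for the given radius, and a random search among them leads to the optimum.

Several of our tools have earlier sources. Orders with few alternations are due
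to Chazelle and Welzl~\cite{CW}. Ducoffe et al.\ used them to compute
diameters~\cite{DHV}, relying on the bounded VC-dimension of balls~\cite{CEV}.
The description of bisectors as dual cycles, and of their relation to shortest
path trees, follows~\cite{Cab,GKMSW}. Farthest-site diagrams were studied in
an axiomatic setting by Mehlhorn et al.~\cite{MMR}, and our recursion for
farthest sites is modeled on Clarkson's~\cite{Cla}. We count segments by
combining the sampling argument of Clarkson and Shor~\cite{CS} with a theorem
on cyclic sequences, which Marcus and Tardos applied to arrangements of
pseudo-circles~\cite{MT}.

\section{Preliminary}\label{sec:prelim}
We work on the real RAM. \emph{With high probability} means with probability at
least $1-n^{-c}$ for any prescribed constant $c$. All statements about the
output and the running time of our algorithms hold in this sense. We assume
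that $n$ is sufficiently large.

In this section and the next one, $G$ is a simple triangulation of the sphere
with $O(n)$ vertices, and each edge carries two opposite arcs of positive
length. We also assume \emph{general position}: shortest paths are unique, and
$d(s,v)\ne d(t,v)$ and $d(v,s)\neq d(v,t)$ whenever $s\ne t$.
Section~\ref{sec:decision} explains how to meet these assumptions. They remain
true when all arcs are reversed, so the results of both sections also apply to
the \emph{reverse graph}.

A vertex from which we measure distances is called a \emph{site}. Let
$\pi(s,v)$ be the shortest path from $s$ to $v$, and let $T_s$ be the shortest
path tree rooted at $s$. We write $s<_v t$ if $d(s,v)<d(t,v)$, and say that $s$
is \emph{nearer} than $t$ at $v$. If $x$ is a vertex of $\pi(s,v)$, the
triangle inequality gives
\begin{equation}\label{eq:mono}
  d(s,x)-d(t,x)\ \le\ d(s,v)-d(t,v)\qquad\text{for every site }t.
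\end{equation}
For a given set of sites, the \emph{cell} $V(s)$ is the set of vertices at which
$s$ is the nearest site. By~\eqref{eq:mono}, it is the vertex set of a subtree
of $T_s$ containing $s$.

Each site $s$ defines a linear order $\prec_s$ on all arcs of $G$. Perform a
depth-first search of $T_s$. At each vertex, scan the outgoing arcs of $G$
clockwise, beginning just after the arc to the parent (at $s$, beginning at a
fixed arc), and descend whenever an arc of $T_s$ is scanned. Then $\prec_s$ is
the order in which the arcs are scanned. The \emph{preorder} of $T_s$ refers to
the same search. If we contract a subtree of $T_s$ containing $s$, the arcs
that leave its vertex set appear clockwise around the new vertex in the order
$\prec_s$.

\begin{lemma}[\cite{oracle}]\label{lem:oracle}
A directed planar graph with $O(n)$ vertices and nonnegative arc lengths can be
preprocessed in $n^{3/2+o(1)}$ time so that any distance can be reported in
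$\Ot(1)$ time.
\end{lemma}

Mozes and Prigan reduced the preprocessing time to $n^{1+o(1)}$~\cite{MoP}, but
the bound above is enough for us. We also need access to the paths. We obtain
it from Lemma~\ref{lem:oracle} by the standard device of isolating one element
with a random subset.

\begin{lemma}\label{lem:paths}
After $\Ot(n^{5/3})$ preprocessing time, the following queries take $\Ot(1)$
time: report the number of vertices of $\pi(s,v)$, report its $i$th vertex, and
compare two arcs in $\prec_s$.
\end{lemma}
\begin{proof}
Compute a set $B$ of $O(n^{2/3})$ vertices such that every component of $G-B$
has $O(n^{2/3})$ vertices~\cite{Fre}. For each $b\in B$, store the shortest
path trees from $b$ and to $b$ in $G$. For each $s\notin B$, store the shortest
path tree from $s$ within its component. Equip all trees with depths and
level-ancestor pointers. This takes $\Ot(n^{5/3})$ time. If $\pi(s,v)$ avoids
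$B$, it is a path in the stored tree of $s$. If it contains $b\in B$, it is the
concatenation of two paths in the trees of $b$. For the first two queries, it
thus suffices to decide which case holds and to find such a vertex $b$. We may
assume $s\notin B$.

For $B'\subseteq B$, increase by one the length of every arc entering $B'$, and
apply Lemma~\ref{lem:oracle}. Since shortest paths in $G$ are unique, the
distance from $s$ to $v$ changes if and only if $\pi(s,v)$ meets $B'$. Call this
the \emph{test} for $B'$. We prepare the test for $B$, which decides between the
two cases. Next, number the vertices of $B$. For each
$j=1,\dots,\lceil\log_2|B|\rceil+1$, draw $\Theta(\log n)$ random subsets
$B'\subseteq B$, taking each vertex with probability $2^{-j}$. For every such
$B'$ and every bit position, prepare the test for the vertices of $B'$ whose
number has a one in that position. We build $O(\log^3 n)$ oracles in total.

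The outcomes of the tests belonging to $B'$ spell a number. We accept it if it
is the number of a vertex $b$ with $d(s,b)+d(b,v)=d(s,v)$. This happens whenever
$B'$ contains exactly one vertex of $\pi(s,v)$. If the path has $\ell$ vertices
in $B$ and $2^{j-1}\le \ell<2^j$, a subset drawn with probability $2^{-j}$ has
this property with constant probability. Hence, with high probability, we
succeed for all pairs $(s,v)$.

To compare arcs $e=(x,y)$ and $e'=(x',y')$, find by binary search the longest
common prefix of the walks $\pi(s,x)e$ and $\pi(s,x')e'$. If one walk is a prefix
of the other, its last arc comes first. Otherwise the answer is given by the
scanning order at the vertex where they part.
\end{proof}

From now on, we assume that this preprocessing has been done for $G$ and for
its reverse.

\section{The partition by farthest sites}\label{sec:farthest}
The vertices at which a site is the farthest one need not induce a connected
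subgraph. We first restore connectivity by extending distances to the whole
sphere. The extension is used only in proofs.

\subsection{Extending distances to the faces}
Regard each face as a triangle with barycentric coordinates. For a point $z$
with coordinates $(\lambda_x)$, put
\[
  f_s(z)=\min_{x:\ \lambda_x>0}\ \bigl(d(s,x)-\ln\lambda_x\bigr).
\]
The function $f_s$ is continuous on the sphere, and $f_s(v)=d(s,v)$ at every
vertex $v$. For a set $S$ of sites and $s\in S$, the \emph{farthest region} of
$s$ is
\[
  F_S(s)=\{z:\ f_s(z)>f_t(z)\text{ for all }t\in S\setminus\{s\}\}.
\]
These regions are open and pairwise disjoint. They are polygonal, because
$e^{-f_s}$ is a maximum of linear functions on each face.

\begin{lemma}\label{lem:star}
For every site $s$ and every point $z$, there is a curve from $z$ to $s$ on
which $f_s-f_t\le f_s(z)-f_t(z)$ holds for all sites $t$ simultaneously. If $z$
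is a vertex, $\pi(s,z)$ is such a curve.
\end{lemma}
\begin{proof}
Let $a$ be a vertex attaining the minimum in $f_s(z)$, and move $z$ straight to
$a$. No ratio $\lambda_x/\lambda_a$ increases. Thus $a$ continues to attain the
minimum, and
\[
  f_s-f_t=\max_{x:\ \lambda_x>0}\
  \bigl(d(s,a)-d(t,x)+\ln(\lambda_x/\lambda_a)\bigr)
\]
does not increase. From $a$, follow $\pi(s,a)$ back to $s$. At the vertices of
this path, the claim follows from~\eqref{eq:mono}. Inside an edge, $f_s-f_t$ is
at most the larger of its values at the endpoints, since
$\min_i A_i-\min_i B_i\le\max_i(A_i-B_i)$.
\end{proof}

We use Janiszewski's theorem~\cite{New} in the following form. If $U$ and $W$
are connected open subsets of the sphere and the complement of $U\cup W$ is
connected, then $U\cap W$ is connected. The empty set counts as connected.

\begin{lemma}\label{lem:conn}
Fix a site $s$. Let $U$ and $W$ be connected sets, each obtained by unions and
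intersections from sets of the form $\{f_s>f_t\}$. Then $U\cap W$ is connected.
Moreover, every farthest region is connected.
\end{lemma}
\begin{proof}
The complement of $U\cup W$ is obtained by unions and intersections from sets of
the form $\{f_s\le f_t\}$. If it contains a point $z$, it contains the curve of
Lemma~\ref{lem:star} from $z$ to $s$. So it is connected, and Janiszewski's
theorem gives the first claim. Each set $\{f_s>f_t\}$ is connected by
Lemma~\ref{lem:star}, applied with the roles of $s$ and $t$ exchanged. The second
claim follows by intersecting these sets one at a time.
\end{proof}

\subsection{Comparing cyclic orders in two shortest path trees}
A \emph{tripod} consists of three simple polygonal curves $L_1,L_2,L_3$, its
\emph{legs}, which start at a common \emph{center} and are otherwise disjoint.
Its \emph{orientation} is the cyclic order in which the legs leave the center.
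Two tripods with legs $L_i$ and $L_i'$ are \emph{linked} if their centers are
joined by three internally disjoint simple polygonal curves, the $i$th of which
begins along $L_i$ and ends along $L'_i$. These curves form an embedded theta
graph, so linked tripods have opposite orientations.

\begin{lemma}\label{lem:reverse}
Let $S=\{a_1,a_2,a_3,b,b'\}$ consist of five distinct sites. For $i=1,2,3$, let
$w_i$ and $w_i'$ be vertices such that, among the sites of $S$,
\begin{itemize}
\item $a_i$ is the farthest and $b$ is the second farthest at $w_i$, and
\item $a_i$ is the farthest and $b'$ is the second farthest at $w'_i$.
\end{itemize}
Then the cyclic order of $(w_1,w_2,w_3)$ in the preorder of $T_b$ is opposite to
the cyclic order of $(w'_1,w'_2,w'_3)$ in the preorder of $T_{b'}$.
\end{lemma}
\begin{proof}
Throughout the proof, $\{i,j,\ell\}=\{1,2,3\}$. Let $F=F_S(b)$ and
$U_i=F_{\{b,b',a_i\}}(b)$. Then $U_i$ is connected and contains $w_j$ and
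$w_\ell$, and $F=U_1\cap U_2\cap U_3$.

We first show that $F$ is nonempty. The set $U_1\cup U_2$ is connected, as both
parts contain $w_3$. By Lemma~\ref{lem:conn}, so is
\[
  (U_1\cup U_2)\cap U_3=(U_1\cap U_3)\cup(U_2\cap U_3).
\]
The two open sets on the right contain $w_2$ and $w_1$, respectively. They must
therefore meet, and their intersection is $F$.

Next we construct a tripod $\Lambda$ with center in $F$ whose leg $L_i$ ends at
$w_i$ and lies in $F_i=U_j\cap U_\ell$. The open set $F_i$ is connected by
Lemma~\ref{lem:conn}, and it contains $F$ and $w_i$. The vertex $w_i$ is not in
the closure of $F$, because $f_{a_i}(w_i)>f_b(w_i)$. Take a simple polygonal curve
in $F_i$ from $w_i$ to $F$, and stop it at its first point in the closure of
$F$. The three resulting curves avoid $F$, and so they are disjoint, since
$F_i\cap F_j=F$. As $F$ is a connected open polygonal set, their three endpoints
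on its boundary can be joined by a tripod whose other points lie in $F$. This
gives $\Lambda$. In the same way we obtain a tripod $\Lambda'$ for $b'$, whose
leg $L_i'$ ends at $w_i'$. We have
\begin{equation}\label{eq:legs}
  f_b>\max\{f_{b'},f_{a_j},f_{a_\ell}\}\ \text{ on }L_i,\qquad
  f_{b'}>\max\{f_b,f_{a_j},f_{a_\ell}\}\ \text{ on }L'_i .
\end{equation}

In particular, $\Lambda$ and $\Lambda'$ are disjoint. Join $w_i$ to $w_i'$ by a
polygonal curve $K_i$ in the connected region $F_S(a_i)$. These three curves are
disjoint. By~\eqref{eq:legs}, $K_i$ avoids $L_j$ and $L'_j$ for $j\ne i$, and
hence it avoids both centers. Taking a simple curve between the centers in each
set $L_i\cup K_i\cup L_i'$ shows that $\Lambda$ and $\Lambda'$ are linked.

Finally, we compare $\Lambda$ with $T_b$. By Lemma~\ref{lem:star}, we have
$f_b<f_{a_i}$ on $\pi(b,w_i)$. By~\eqref{eq:legs}, this path avoids $L_j$ for
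$j\neq i$. The path of $T_b$ between $w_i$ and $w_\ell$ lies in
$\pi(b,w_i)\cup\pi(b,w_\ell)$, so it also avoids $L_j$, and in particular $w_j$.
Thus the smallest subtree of $T_b$ containing $w_1,w_2,w_3$ is a tripod $Z$, and
its leg $Z_i$ ending at $w_i$ avoids $L_j$ for $j\ne i$. It follows that neither
of $Z$ and $\Lambda$ contains the center of the other, and the sets
$Z_i\cup L_i$ show that they are linked. Likewise, $\Lambda'$ is linked to the
tripod $Z'$ spanned by $w_1',w_2',w_3'$ in $T_{b'}$.

The orientation is reversed three times along the sequence
$Z,\Lambda,\Lambda',Z'$. So $Z$ and $Z'$ have opposite orientations, and these
are the two cyclic orders in the statement.
\end{proof}

\subsection{Subdividing the bisectors}
For distinct sites $s$ and $t$, the \emph{bisector} $\beta(s,t)$ is the set of
arcs $(x,y)$ with $s<_x t$ and $t<_y s$, ordered by $\prec_s$. Both sides of this
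cut are connected, so its dual edges form a simple cycle. Contracting the side
of $s$ shows that the cycle crosses the arcs in the order $\prec_s$. Hence two
cyclically consecutive arcs of $\beta(s,t)$ lie on a common face.

A site $p\notin\{s,t\}$ \emph{conflicts} with an arc $(x,y)$ of $\beta(s,t)$ if
$s<_x p$ and $t<_y p$. Informally, $p$ is farther than $s$ and $t$ at the point
of the edge where these two are equally far.

\begin{lemma}\label{lem:interval}
The arcs of $\beta(s,t)$ in conflict with $p$ form a cyclic interval, which may
be empty or all of $\beta(s,t)$. Given a sorted array
$e_1\prec_s\dots\prec_s e_m$ of some arcs of $\beta(s,t)$, the cyclic interval of
its entries in conflict with $p$ can be found in $\Ot(1)$ time.
\end{lemma}
\begin{proof}
Consider the cells of the three sites $s,t,p$. For $e=(x,y)\in\beta(s,t)$, let
$\hat e$ be the first arc of the walk $\pi(s,x)e$ that leaves $V(s)$. It exists
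because $y\notin V(s)$, and we find it by binary search. Give $e$ the
\emph{color} $t$ or $p$ according to the cell that $\hat e$ enters.
By~\eqref{eq:mono}, no vertex of $\pi(s,x)$ lies in $V(t)$. So $e$ has color $t$
exactly when $x\in V(s)$ and $y\in V(t)$, that is, when $p$ conflicts with $e$.
Also, $\hat e$ is the last arc leaving $V(s)$ that is not after $e$ in $\prec_s$.
Therefore $e\prec_s e'$ implies $\hat e\preceq_s\hat e'$.

Let $e\prec_s e'$ have the same color $b$, and let $c$ be the other color. We
claim that we can determine, in $\Ot(1)$ time, one of the following statements
that is true:
\begin{itemize}
\item[(a)] no arc of color $c$ lies between $e$ and $e'$;
\item[(b)] all arcs of color $c$ lie between $e$ and $e'$.
\end{itemize}
If $\hat e=\hat e'$, then (a) holds. Otherwise, contract the trees spanning the
three cells. The edges of $\hat e$ and $\hat e'$ become a cycle of length two
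through $s$ and $b$. The vertex $c$ lies on one side of this cycle, and so do all
arcs from $s$ to $c$. By the monotonicity of $e\mapsto\hat e$, this side decides
between (a) and (b). To determine it, find an edge leaving $V(c)$ by binary
search on $\pi(c,s)$. After the contraction, its other end is $s$ or $b$. Its
position around that vertex, relative to the two edges of the cycle, is given by
$\prec_s$ or $\prec_b$. This proves the claim.

The claim rules out four arcs of alternating colors, which proves the first
statement of the lemma. For the second, we look for an entry whose color $c$
differs from that of $e_1$. We first try $e_m$. If this fails, we maintain
indices $i<j$ such that $e_i$ and $e_j$ have the color of $e_1$ and all entries of
color $c$ lie between them. If the middle entry $e_\ell$ does not have color $c$,
we apply the claim to $e_i$ and $e_\ell$, and set $i=\ell$ in case (a) and
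$j=\ell$ in case (b). After $O(\log n)$ steps, we have an entry of color $c$ or
know that there is none. Given such an entry, two ordinary binary searches find
the first and the last entries of color~$c$.
\end{proof}

\begin{lemma}\label{lem:gate}
Let $S$ be a set of sites, and let $s\in S$ be a site that is not the nearest one
at a vertex $v$. In $\Ot(|S|)$ time we can find $t\in S$ with $t<_v s$ and an arc
$e\in\beta(s,t)$ such that
\begin{enumerate}
\item no site $p\in S\setminus\{t\}$ with $p<_v s$ conflicts with $e$, and
\item every site $p$ with $s<_v p$, whether in $S$ or not, conflicts with $e$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $A=\{p\in S: p<_v s\}$. By~\eqref{eq:mono}, the set of sites nearer than $s$
only grows along $\pi(s,v)$, and it is empty at $s$. Find by binary search the
first arc $e=(x,y)$ of the path such that $p<_y s$ for all $p\in A$. Some sites
$p\in A$ satisfy $s<_x p$; let $t$ be the farthest of them at $y$. Then
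$e\in\beta(s,t)$. Every other $p\in A$ satisfies $p<_x s$ or $p<_y t$, which gives
the first property. If $s<_v p$, then~\eqref{eq:mono} gives $s<_x p$ and
$t<_y s<_y p$, which is the second.
\end{proof}

Call $A\subseteq S$ an \emph{initial set} if it consists of the $|A|$ nearest
sites of $S$ at some vertex.

\begin{corollary}\label{cor:shatter}
A set $S$ of $q\ge1$ sites has at most $2q^3$ initial sets.
\end{corollary}
\begin{proof}
Let $A\ne\emptyset,S$ be initial at $v$. Apply Lemma~\ref{lem:gate} to the site
$s$ of $S\setminus A$ that is nearest at $v$. Then $A$ consists of $t$ and the
sites of $S\setminus\{s,t\}$ not in conflict with $e$. By
Lemma~\ref{lem:interval}, at most $2q$ sets arise in this way for a fixed pair
$(s,t)$. The total is at most $2q\cdot q(q-1)+2\le 2q^3$.
\end{proof}

For $s,t\in S$, an arc of $\beta(s,t)$ is \emph{free} if no site of $S$ conflicts
with it. A \emph{free run} is a nonempty maximal cyclic interval of free arcs of
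$\beta(s,t)$.

\begin{lemma}\label{lem:runs}
The bisectors of a set $S$ of sites have $O(|S|)$ free runs in total.
\end{lemma}
\begin{proof}
Say that $s$ and $t$ \emph{touch} if some face contains a segment with the
following properties: at its midpoint, $f_s=f_t>f_p$ for all other $p\in S$, and
its two halves without the midpoint lie in $F_S(s)$ and $F_S(t)$. The farthest
regions are disjoint, open and connected, and different pairs have different
midpoints. So the graph $\Gamma$ of touching pairs is planar. It has $O(|S|)$
edges and $O(|S|)$ triangles.

We use the following criterion, for $j=2$ or $j=3$. Let $x_1,\dots,x_j$ be
distinct vertices of a face, and let $s_1,\dots,s_j$ be distinct sites of $S$.
Suppose that $s_i$ is the nearest of these $j$ sites at $x_i$, and that every
other $p\in S$ satisfies $p<_{x_i}s_i$ for some $i$. Then $s_1,\dots,s_j$ touch
pairwise. Indeed, let $z$ be the point of the simplex $x_1\cdots x_j$ with
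$\lambda_{x_i}$ proportional to $e^{d(s_i,x_i)}$. Near $z$ in this simplex, we have
$f_{s_i}=d(s_i,x_i)-\ln\lambda_{x_i}$. These $j$ values are equal at $z$ and exceed
$f_p(z)$ for all other $p$. If $j=3$, first move $z$ slightly towards $x_3$, so
that $f_{s_1}=f_{s_2}>f_{s_3}$. Now a short segment through $z$ parallel to
$x_1x_2$ shows that $s_1$ and $s_2$ touch. The other pairs are symmetric.

By the criterion with $j=2$, if $\beta(s,t)$ has a free arc, then $st$ is an edge
of $\Gamma$. So only $O(|S|)$ free runs are entire bisectors.

Any other free run ends with an arc $e=(x,y)$ of some $\beta(s,t)$ whose
successor $e'$ is not free. Let $x,y,y'$ be the vertices of their common face.
Then $e'=(x,y')$ or $e'=(y',y)$. We treat the first case; the second follows by
exchanging the roles of $(s,x)$ and $(t,y)$. Among the sites of $S$ in conflict
with $e'$, let $p$ be the farthest at $y$. We have $s<_x p$ and $t<_{y'}p$. Since
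$e$ is free, $p<_y t$. Thus $s,t,p$ are the nearest of these three sites at
$x,y',y$, respectively. Any other $p'\in S$ either does not conflict with $e'$,
so that $p'<_x s$ or $p'<_{y'}t$, or satisfies $p'<_y p$. By the criterion, $stp$
is a triangle of $\Gamma$. Moreover, $e'$ is the first arc of the cyclic
interval in conflict with $p$. So the ordered triple $(s,t,p)$ determines the
run, and the lemma follows.
\end{proof}

\subsection{Computing farthest sites}
\begin{lemma}\label{lem:farthest}
Given a nonempty set $C$ of sites and a set $Q$ of vertices, we can find the
farthest site of $C$ at every vertex of $Q$ in $\Ot(|C|^{7/6}+|Q|)$ total time.
\end{lemma}
\begin{proof}
Let $\sigma=\lceil\log^8 n\rceil$ and $\alpha=(c\log n)/\sigma$ for a large
constant $c$. These values stay fixed during the recursion. If $|C|\le\sigma$,
we use Lemma~\ref{lem:oracle} directly. Otherwise we choose a random subset
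$S\subseteq C$ of size $\sigma$.

There are $O(n^4)$ ways to choose sites $s,t$ and an interval of $\beta(s,t)$ in
the linear order $\prec_s$. If more than $\alpha|C|$ sites of $C$ conflict with
at least one arc of such an interval, then $S$ contains one of them with
probability at least $1-e^{-\alpha\sigma}$. So, with high probability, every
interval of arcs that are free for $S$ has at most $\alpha|C|$ conflicting sites
in $C$.

For each $v\in Q$, find the farthest site $s\in S$ at $v$, and let $t$ and
$e\in\beta(s,t)$ be given by Lemma~\ref{lem:gate}. The farthest site of $C$ at
$v$ is either $s$ or a site in conflict with $e$. For each pair $(s,t)$, sort the
arcs obtained in this way, and apply Lemma~\ref{lem:interval} to the sorted array
and each $p\in C\setminus\{s,t\}$. Then cut the array greedily into \emph{groups},
each time taking the longest prefix with at most $\alpha|C|$ conflicting sites.
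Given the intervals, one group and its conflicting sites are found in
$\Ot(|C|+|Q|)$ time. The greedy rule minimizes the number of groups, and a free
run is a union of at most two intervals in the linear order. By
Lemma~\ref{lem:runs}, there are $O(\sigma)$ groups over all pairs.

For each group, we recurse on its conflicting sites, if there are any, and on the
vertices of $Q$ whose arcs belong to it. For each vertex we return the farther
of $s$ and the recursive answer.

Apart from its recursive calls, a call takes $\Ot(|C|+|Q|)$ time. Each vertex of
$Q$ is passed to at most one call, and the depth is at most
$\lceil\log|C|/\log(1/\alpha)\rceil$. The total number of sites grows from one level
to the next by a factor $O(\sigma\alpha)=O(\log n)$. This factor is at most
$(1/\alpha)^{1/6}$ for large $n$. Hence every level has $\Ot(|C|^{7/6})$ sites in
total.
\end{proof}

\section{A decision algorithm for a given radius}\label{sec:decision}
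We return to the input graph. Let $r>0$ be a real number. An ordered pair
$(u,v)\in X\times X$ is \emph{good} if the radius of $\{u,v\}$ is less than $r$,
and \emph{bad} otherwise. In this section, we assume that there are at most
$n^{11/6}$ good pairs, and we list all of them.

We first bring the graph into the form of Section~\ref{sec:prelim}. Let
$\rho=\max_{y\in Y} r/\wt(y)$. For each client $y$, attach a new vertex $y'$ by an
arc $(y,y')$ of length $\rho-r/\wt(y)$, and let $y'$ replace $y$ as a client.
Triangulate the underlying simple graph, and give length $\rho$ to all missing
arcs. Then $\wt(y)d(u,y)<r$ in the input graph if and only if $d(u,y')<\rho$ in
the new one.

Next, add $\eps\xi_e$ to the length of each arc $e$, where the $\xi_e$ are
independent random integers in $[1,n^{c}]$ and $c$ is a large constant. For
small enough $\eps>0$, this does not change which distances are less than
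$\rho$. Apply the isolation lemma~\cite{MVV}, for all $s,t,v$, to the shortest
paths from $\{s,t\}$ to $v$ and to those from $v$ to $\{s,t\}$. It shows that
general position holds with high probability. As usual, the algorithm treats
$\eps$ symbolically, since lengths are only added, subtracted and compared.

We say that a facility $u$ \emph{misses} a client $w$ if $d(u,w)\ge\rho$. A
\emph{witness} for $(u,v)$ is a client missed by both $u$ and $v$. A pair is bad
if and only if it has a witness.

\subsection{Ordering the facilities}
A client \emph{separates} two facilities if exactly one of them misses it. The
next lemma follows the scheme of repeated matchings from~\cite{CW}. We find
each matching by a potential argument, which avoids looking at all pairs of a
facility and a client.

\begin{lemma}\label{lem:order}
In $\Ot(n^{5/3})$ time, we can order $X$ so that every client separates
$O(n^{2/3}\log n)$ pairs of consecutive facilities.
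\end{lemma}
\begin{proof}
Let $X'\subseteq X$ have size $m\ge16$. We show how to find at least $3m/8$
disjoint pairs in $X'$, of which every client separates $O(m^{2/3}\log n)$. Put
$q=\lfloor(m/8)^{1/3}\rfloor$ and $\theta=2m(\log_2 n)/q$.

We maintain a set $W$ of clients, initially empty. Two facilities of $X'$ are in
the same \emph{class} if no client of $W$ separates them. A client $w$ splits
each class $A$ into parts of sizes $a_A\le b_A$, where $a_A$ may be zero. Define
\[
  \mu(w)=\sum_A \frac{2a_Ab_A}{|A|},\qquad\text{so that}\qquad
  \sum_A a_A\le\mu(w)\le2\sum_A a_A .
\]
Then $\mu(w)/m$ is the probability that $w$ separates a random facility of $X'$
from a random member of its class. We draw $cq$ such pairs, for a large
constant $c$, and use them to estimate $\mu(w)$ for all clients in $\Ot(nq)$ time.
By Chernoff bounds, with high probability, the estimate is below $2\theta$
whenever $\mu(w)\le\theta$, and above $2\theta$ whenever $\mu(w)\ge4\theta$. If
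some estimate is at least $2\theta$, we add that client to $W$ and repeat with new
samples. Otherwise we stop.

The potential $\sum_A|A|\log_2|A|$ is nonnegative and initially at most
$m\log_2 n$. Splitting $A$ lowers it by at least $a_A$, since $a_A\le|A|/2$. So each
addition lowers it by at least $\mu(w)/2>\theta/2$, and we stop with $|W|\le q$,
after $\Ot(nq^2)=\Ot(n^{5/3})$ time.

The clients of $W$ that a facility does not miss form an initial set of $W$ in
the reverse graph. By Corollary~\ref{cor:shatter}, there are at most
$2q^3\le m/4$ classes. Pair the facilities arbitrarily within each class. This
gives at least $3m/8$ pairs, and a client $w$ separates at most
$\sum_A a_A\le\mu(w)<4\theta$ of them.

Starting with $X'=X$, we find such pairs, delete one member of each pair, and
repeat. When fewer than $16$ facilities remain, we join them by a path. Together
with all the pairs, this gives a spanning tree of $X$. By summing a geometric
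series, every client separates the ends of $O(n^{2/3}\log n)$ of its edges. Listing
the facilities in depth-first order at most doubles this number.
\end{proof}

Build a balanced binary tree whose leaves are the facilities in this order, and
identify each node with the interval of facilities below it. A node is
\emph{canonical} for a client $w$ if it is a maximal node all of whose facilities
miss $w$. An interval splits into $O(\log n)$ maximal nodes, so each client has
at most
\[
  \kappa=O(n^{2/3}\log^2 n)
\]
canonical nodes. Let $C_I$ be the set of clients for which the node $I$ is
canonical. Then $\sum_I|C_I|\le n\kappa$.

\begin{lemma}\label{lem:canon}
All sets $C_I$ can be computed in $\Ot(n^{11/6})$ time.
\end{lemma}
\begin{proof}
Cut the order into $O(n^{5/6})$ blocks of at most $n^{1/6}$ consecutive
facilities. For each block, find its nearest and its farthest facility at every
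client. The former takes one run of Dijkstra's algorithm with several sources,
and the latter one application of Lemma~\ref{lem:farthest}. Thus, in $\Ot(n)$ time
per block, we learn which clients are missed by all of the block and which by
none of it.

For every remaining client, we query its distance from each facility of the
block. Such a client separates two consecutive facilities in the block. By
Lemma~\ref{lem:order}, we make $\Ot(n\cdot n^{2/3}\cdot n^{1/6})$ queries in total.
We now know the maximal intervals of facilities missing each client, and we
split them into canonical nodes.
\end{proof}

\subsection{Covering the bad pairs by segments}
Regard $(u,v)$ as the entry in row $u$ and column $v$ of a table, with rows and
columns ordered by Lemma~\ref{lem:order}. A \emph{horizontal segment} is a set
$\{u\}\times I$, where $I$ is a maximal node such that some client is missed by
$u$ and by all facilities of $I$. A \emph{vertical segment} is the transpose of a
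horizontal one. Segments contain only bad pairs, and each bad pair lies in
exactly one segment of each direction. By maximality, we have the following
property.
\begin{itemize}
\item[$(*)$] If $(u,v)$ lies in the horizontal segment $\{u\}\times I$ and $w$ is
  any witness for $(u,v)$, then $I$ contains the canonical node of $w$ that
  contains $v$.
\end{itemize}

There may be quadratically many segments, but we show that few of them suffice.
The following bound was proved by Marcus and Tardos with an additional factor
of $\log m$, which would be enough for us. Janzer et al.\ removed this factor.

\begin{lemma}[\cite{MT,JJMT}]\label{lem:MT}
Consider $m$ cyclic orders, each on a subset of an $m$-element set. If the common
elements of any two of them appear in opposite cyclic orders, then the sum of
their sizes is $O(m^{3/2})$.
\end{lemma}

\begin{lemma}\label{lem:cover}
The bad pairs can be covered by $O(n^{3/2}\sqrt{\kappa})=\Ot(n^{11/6})$ segments.
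\end{lemma}
\begin{proof}
Let $M$ be a maximal set of bad pairs no two of which lie in a common segment.
The $2|M|$ segments through these pairs cover all bad pairs, so it suffices to
bound $|M|$. Let $H$ be the simple graph on $X$ in which distinct $a$ and $b$ are
adjacent if $(a,b)$ or $(b,a)$ belongs to $M$. Then $|M|\le2|E(H)|+n$.

Suppose that $u$ misses a client $w$. The pairs of $M$ in row $u$ lie in disjoint
horizontal segments. By $(*)$, the client $w$ is a witness for at most $\kappa$ of
them. The same holds for column $u$. Hence at most $2\kappa$ neighbors of $u$ in
$H$ miss $w$.

Choose a witness for each edge of $H$. Write the edge as $ab$ and its witness as
$w_{ab}$, naming the ends so that $a$ is the farther one at $w_{ab}$. A
\emph{blocker} of $ab$ is a facility other than $a$ and $b$ that is adjacent to
$a$ or $b$ and misses $w_{ab}$. Each edge has at most $4\kappa$ blockers. Form a
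random set $R\subseteq X$ by taking each facility independently with probability
$\eta=1/(8\kappa)$. Call an edge \emph{clean} if $R$ contains both its ends and none
of its blockers. Each edge is clean with probability at least
$\eta^2(1-4\kappa\eta)=\eta^2/2$.

For $b\in R$, let $A_b$ be the set of all $a$ such that $ab$ is a clean edge with
farther end $a$. The witnesses $w_{ab}$ for $a\in A_b$ are distinct, because no
other member of $A_b$ misses $w_{ab}$. Order $A_b$ cyclically by the positions of
these witnesses in the preorder of $T_b$.

Suppose that $a_1,a_2,a_3$ are distinct members of $A_b\cap A_{b'}$, where
$b\ne b'$. The client $w_{a_ib}$ is missed by $a_i$ and $b$. The facilities $b'$ and
$a_j$, for $j\ne i$, lie in $R$ and are adjacent to $a_i$ or $b$. Since $a_ib$ is
clean, they do not miss $w_{a_ib}$. So among the five facilities, $a_i$ is the
farthest and $b$ is the second farthest at $w_{a_ib}$. The same holds with $b$ and
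$b'$ exchanged. By Lemma~\ref{lem:reverse}, the triple has opposite cyclic orders
in $A_b$ and $A_{b'}$.

Lemma~\ref{lem:MT} now shows that there are $O(|R|^{3/2})$ clean edges. Since
$\kappa\le n$, we have $\eta n\ge1/8$, and so
$\mathbb{E}[|R|^{3/2}]\le(\mathbb{E}[|R|^2])^{3/4}=O((\eta n)^{3/2})$. Taking
expectations gives $|E(H)|\,\eta^2/2=O((\eta n)^{3/2})$, that is,
$|E(H)|=O(n^{3/2}\sqrt\kappa)$.
\end{proof}

\subsection{Finding the segments}
\begin{lemma}\label{lem:test}
Given $N$ pairs, we can decide which of them are bad, and find both segments
through each bad one, in $\Ot(n^{11/6}+N)$ time.
\end{lemma}
\begin{proof}
The clients missed by $v$ are exactly those in the sets $C_I$ with $v\in I$. So
$(u,v)$ is bad if and only if $u$ misses a client of $C_I$ for one of the
$O(\log n)$ nodes $I$ containing $v$. In that case, the largest such node gives the
horizontal segment through $(u,v)$. The vertical segment is found in the same
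way from $(v,u)$.

To decide whether $u$ misses a client of $C_I$, it suffices to find the farthest
site of $C_I$ at $u$ in the reverse graph. We collect the queries of each node
with $C_I\neq\emptyset$ and apply Lemma~\ref{lem:farthest}. There are $O(N\log n)$
queries, and
\[
  \sum_I|C_I|^{7/6}\le n^{1/6}\sum_I|C_I|\le n^{7/6}\kappa=\Ot(n^{11/6}).\qedhere
\]
\end{proof}

We find a cover by repeated sampling, in the manner of the filtering method
of~\cite{LMSV}. Fix an integer $\tau=\Ot(n^{11/6})$ that is at least $n^{11/6}$ and at
least the bound of Lemma~\ref{lem:cover}. We maintain a set of \emph{marked}
segments, initially empty. A pair is \emph{open} if it lies in no marked segment.
Each round of the algorithm is as follows.
\begin{enumerate}
\item Compute the number $P$ of open pairs.
\item If $P\le4\tau$, apply Lemma~\ref{lem:test} to all open pairs, report the good
  ones, and stop.
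\item Otherwise, draw $c\tau\log n$ open pairs uniformly and independently, for a
  large constant $c$. Apply Lemma~\ref{lem:test} to them, and mark both segments
  through each bad one.
\end{enumerate}

\subsection{The analysis of the decision algorithm}
Good pairs stay open, so the algorithm reports exactly the good pairs.

We next bound the number of rounds. Fix a cover of the bad pairs by at most
$\tau$ segments, and consider a round with $P>4\tau$. With high probability, the
sample hits every segment of the cover that contains at least $P/(4\tau)$ open
pairs, and then that segment is marked. The other segments of the cover contain
at most $P/4$ open pairs together. There are also at most $\tau<P/4$ good pairs.
Thus the round at least halves the number of open pairs. It follows that there
are $O(\log n)$ rounds and $\Ot(\tau)$ marked segments.

It remains to count and to sample the open pairs. We sweep the rows in order. A
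balanced search tree with subtree sizes stores the columns whose entry in the
current row is in no marked vertical segment. Each marked vertical segment
causes one deletion and one insertion. The marked horizontal segments leave a
number of gaps in the current row, and one range count in the tree gives the
number of open pairs in a gap. There are $\Ot(\tau)$ gaps in total, so the sweep
computes $P$ in $\Ot(\tau)$ time. A second sweep retrieves the open pairs with any
$\Ot(\tau)$ prescribed ranks in row-major order, by selection in the tree. This
lets us list them in Step~2 and sample them in Step~3.

By Lemma~\ref{lem:test}, a round therefore takes $\Ot(n^{11/6})$ time. Adding the
preprocessing of Lemmas~\ref{lem:paths}, \ref{lem:order} and~\ref{lem:canon}, we
obtain the result of this section.

\begin{lemma}\label{lem:decision}
Let $r>0$ be such that at most $n^{11/6}$ ordered pairs of facilities have radius
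less than $r$. Then all these pairs can be listed in $\Ot(n^{11/6})$ time with
high probability.
\end{lemma}

\section{An optimization algorithm}
The radius of one pair can be computed in $O(n\log n)$ time by Dijkstra's
algorithm. If it is infinite, we replace it by a fixed number larger than every
finite radius, such as one plus the product of the largest weight and the total
arc length.

We draw $\lceil\sqrt n\rceil$ random pairs from $X\times X$, and keep one whose
radius $r$ is smallest. If more than $n^{11/6}$ pairs have radius less than $r$,
then the sample has avoided the $\lceil n^{11/6}\rceil$ best pairs, where ties are
broken in a fixed way. This has probability at most
$(1-n^{-1/6})^{\sqrt n}\le e^{-n^{1/3}}$. So we may assume that
Lemma~\ref{lem:decision} applies to every positive value up to $r$.

As long as $r>0$, we list the pairs of radius less than $r$. If there is none, or
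if $r=0$, the current pair is optimal. Otherwise we replace the current pair by a
random pair from the list, set $r$ to its radius, and repeat. With probability at
least $1/2$, the next list is at most half as long. Hence, with high probability,
we use Lemma~\ref{lem:decision} only $O(\log n)$ times.

\begin{theorem}\label{thm:main}
Let $G$ be a directed planar graph with $n$ vertices and nonnegative arc lengths.
For any set of facilities and any set of positively weighted clients, a
$2$-center of $G$ can be computed in $\Ot(n^{11/6})$ time with high probability.
\end{theorem}

The same algorithm finds the best pair to add to a given set $Z$ of facilities.
We evaluate a pair $(u,v)$ by the radius of $Z\cup\{u,v\}$. Before applying
Lemma~\ref{lem:decision}, we discard the clients $y$ with
$\wt(y)\min_{z\in Z}d(z,y)<r$; if none remains, all pairs are good. Trying every
set $Z$ of at most $k-2$ facilities gives the following.

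\begin{corollary}
For every fixed $k\ge2$, a $k$-center of a directed planar graph with $n$ vertices
can be computed in $\Ot(n^{k-1/6})$ time with high probability.
\end{corollary}

\end{document}
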